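\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cat}{{}^{\frown}}
\newcommand{\ns}[1]{\|#1\|_S}

\begin{document}

\title[Universality of elastic spaces]{A short proof of the universality of
separable elastic Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Alspach and Sar\i{}
that every separable infinite dimensional elastic Banach space contains
$C[0,1]$. A single transfinite induction produces tree-indexed families of
vectors which dominate the summing norm of the tree and are dominated by it
on subtrees of bounded width. The proof needs no reproducible bases, games,
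projections or indices for sums of spaces, and it does not assume the theorem
of Johnson and Odell that such a space contains $c_0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\ge1$. A Banach space $X$ is called {\em $K$-elastic} if every Banach
space $Y$ isomorphic to a subspace of $X$ admits a {\em $K$-embedding} into
$X$, meaning a linear map $V:Y\to X$ such that
$$\|y\|\le\|Vy\|\le K\|y\|\qquad(y\in Y).$$
It is {\em elastic} if this holds for some $K$. By the Banach--Mazur theorem,
every separable space containing an isomorph of $C[0,1]$ is elastic. The
converse, for infinite dimensional spaces, was conjectured by Johnson and
Odell \cite{JO} and proved by Alspach and Sar\i{} \cite{AS}. Our purpose is
to give a simpler proof of it.

\begin{theorem}[Alspach--Sar\i]\label{main}
Every separable infinite dimensional elastic Banach space has a subspace
isomorphic to $C[0,1]$.
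\end{theorem}

Elasticity arose in the solution of Sch\"affer's problem for separable
spaces: the isomorphs of a separable infinite dimensional space form a class
of infinite Banach--Mazur diameter. That solution rests on the following two
statements \cite[Theorems 7 and 1]{JO}.

\begin{theorem}[Johnson--Odell]\label{JOthm}
Let $X$ be a separable infinite dimensional Banach space. If $X$ is elastic,
then $c_0$ embeds into $X$. Moreover, there is no $K$ for which all isomorphs
of $X$ are $K$-elastic.
\end{theorem}

Neither statement is used below, and both follow from Theorem~\ref{main}. For
the second this was pointed out in \cite{JO}. By \cite{LP}, the space
$C[0,1]$ has a renorming into which it does not $K$-embed. If $X$ is elastic,
then a copy of $X$ inside that renorming contains an isomorph of $C[0,1]$,
and hence is not $K$-elastic.

The proof in \cite{AS} starts from the copy of $c_0$ given by
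Theorem~\ref{JOthm} and embeds the spaces $C(\omega^{\omega^\alpha})$ into
$X$ by induction on $\alpha$. Each step embeds a $c_0$-sum of spaces already
found, and is itself a transfinite induction. It depends on a game version of
reproducibility of bases which also yields projections, and on an ordinal
index for sums of infinite dimensional spaces. Beanland and Causey \cite{BC}
gave two simpler proofs of the theorem about that index; their note does not
treat the rest of the argument.

We do not try to embed any of these intermediate spaces. Their norms can be
written as the supremum of the partial sums along the branches of a tree. We
look for vectors which dominate this norm for all coefficients, but are
dominated by it only for coefficients living on a subtree in which every node
has at most $m$ children. The case $m=2$ is enough for an index argument,
because the dyadic tree already carries $C[0,1]$. Two things make the weaker
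statement easy to prove by induction. First, when countably many families are
joined into one tree, a subtree of this kind meets at most $m$ of them, so
the upper estimate is the triangle inequality. Second, the lower estimate can
be recovered from functionals which are biorthogonal only among siblings and
have bounded sums along branches. Such functionals survive the joining,
however the families are placed in $X$, so nothing has to be complemented.

Several ingredients are borrowed. The plan of alternating an enlargement of
the tree with a renorming which resets the constants comes from the proof of
\cite[Theorem 7]{JO}. So do the formula for the renorming, and the device of
passing to differences at the cost of halving a size parameter. Trees of
every countable rank are also used in \cite[Proposition 9]{JO}, which proves
Theorem~\ref{main} for spaces such as $\ell_p(X)$. Taking weak$^*$ limits of
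Hahn--Banach extensions of point evaluations is an idea of Pe\l czy\'nski
\cite{P}; compare \cite[Lemma 10]{AS}. The tree description of $C(K)$ spaces
goes back to Bourgain \cite{B1}; see \cite{RS} for a recent account, which
also studies trees in $X\times X^*$. The index argument is Bourgain's as well
\cite{B2}. What is added here is the bounded width induction hypothesis,
together with the recovery of the lower estimate in Lemma~\ref{differences}.

Section 2 contains that lemma, Section 3 the index argument, and Section 4
the induction and the proof of Theorem~\ref{main}. Only textbook facts are
assumed, chiefly the Hahn--Banach and Banach--Alaoglu theorems and the
existence of a basic sequence in every infinite dimensional Banach space
\cite[Theorem 1.a.5]{LT}. The scalars may be real or complex.

\section{Difference families on the trees $T_\alpha$}

For finite sequences of positive integers we write $s\le t$ if $s$ is an
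initial segment of $t$, and $s\cat t$ for concatenation. If $t$ is nonempty,
$t^-$ denotes $t$ with its last entry removed, and $t$ is a {\em child} of
$t^-$. By a {\em tree} we mean a set $T$ of nonempty finite sequences such
that $t^-\in T\cup\{\emptyset\}$ for all $t\in T$. Thus $\emptyset$ is not a
node of $T$, although it may have children in $T$. A {\em subtree} is a
subset which is itself a tree.

Let $c_{00}(T)$ be the space of finitely supported scalar families
$a=(a_t)_{t\in T}$. Put $S_\emptyset(a)=0$ and
$$S_t(a)=\sum_{s\le t}a_s,\qquad \ns a=\sup_{t\in T}|S_t(a)|.$$
Here and below, sums over $s\le t$ run over nonempty $s$. Since
$a_t=S_t(a)-S_{t^-}(a)$,
\begin{equation}\label{coeff}
|a_t|\le2\ns a\qquad(t\in T).
\end{equation}
If $a$ is supported in a subtree $F$, then $\ns a$ is the same whether
computed in $F$ or in $T$. Indeed, $S_t(a)=S_u(a)$, where $u$ is the longest
initial segment of $t$ in $F\cup\{\emptyset\}$.

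A tree has {\em width at most $m$} if no sequence, including $\emptyset$, has
more than $m$ children in it. We say that $a\in c_{00}(T)$ has width at most
$m$ if it is supported in a subtree of width at most $m$.

\begin{definition}
Let $m\ge1$ be an integer. A family $(x_t)_{t\in T}$ in a Banach space $X$
has a {\em lower estimate} with constant $c>0$ if
$$\Big\|\sum_t a_tx_t\Big\|\ge c\ns a\quad\text{for all }a\in c_{00}(T),$$
and an {\em $m$-upper estimate} with constant $C>0$ if
$$\Big\|\sum_t a_tx_t\Big\|\le C\ns a\quad\text{for all }a\in c_{00}(T)
\text{ of width at most }m.$$
It is an {\em $(m,K)$-family} if both hold with $c=1$ and $C=K$.
\end{definition}

An $m$-upper estimate with constant $C$ implies $\|x_t\|\le C$ for all $t$.

We use the usual trees of countable rank. For each countable ordinal
$\gamma>0$ fix ordinals $\gamma[k]<\gamma$, $k\ge1$, as follows. If
$\gamma=\beta+1$, let $\gamma[k]=\beta$ for all $k$. If $\gamma$ is a limit,
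let $\gamma[k]$ increase to $\gamma$. Given $\alpha<\omega_1$, put
$r(\emptyset)=\alpha$, and whenever $r(u)$ has been defined and is positive,
put $r(u\cat k)=r(u)[k]$ for all $k\ge1$. Let $T_\alpha$ be the set of
nonempty sequences $t$ whose {\em rank} $r(t)$ is defined by this process.
Then $r(t)<r(t^-)$, and
\begin{equation}\label{rank}
r(u)>\beta\quad\Longrightarrow\quad r(u\cat k)\ge\beta
\ \text{ for all sufficiently large }k.
\end{equation}
The tree $T_0$ is empty. For $\alpha>0$, the tree $T_\alpha$ consists of the
sequences $(k)$ and $k\cat t$, where $k\ge1$ and $t\in T_{\alpha[k]}$. In
particular, $T_1$ is a copy of $\mathbb N$, and $\ns\cdot$ is the supremum
norm on $c_{00}(T_1)$.

\begin{definition}
A {\em companion} of a family $(x_t)_{t\in T_\alpha}$ in $X$, with constant
$B$, is a family $(g_t)_{t\in T_\alpha}$ in $X^*$ such that
\begin{enumerate}
\item[(a)] $g_t(x_t)=1$, and $g_t(x_s)=0$ whenever $s\ne t$ and $s^-=t^-$;
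\item[(b)] $0$ is a weak$^*$ cluster point of the sequence $(g_{u\cat k})_k$
for every $u\in T_\alpha\cup\{\emptyset\}$ with $r(u)>0$;
\item[(c)] $\big\|\sum_{s\le t}g_s\big\|\le B$ for every $t\in T_\alpha$.
\end{enumerate}
\end{definition}

The next two lemmas say that having a companion is nearly the same as having
a lower estimate.

\begin{lemma}\label{companion}
If $(x_t)_{t\in T_\alpha}$ has a lower estimate with constant $1$, then it
has a companion with constant $2$.
\end{lemma}

\begin{proof}
By induction on $r(u)$ we choose, for each $u\in T_\alpha\cup\{\emptyset\}$,
a functional $f_u$ in the unit ball of $X^*$ such that $f_u(x_s)=1$ if
$s\le u$ and $f_u(x_s)=0$ otherwise. If $r(u)=0$, take a Hahn--Banach
extension of $\sum a_sx_s\mapsto S_u(a)$. This functional is well defined and
has norm at most $1$ by the lower estimate. If $r(u)>0$, let $f_u$ be a
weak$^*$ cluster point of $(f_{u\cat k})_k$. It has the required values
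because, for fixed $s$, the conditions $s\le u\cat k$ and $s\le u$ are
equivalent for all but at most one $k$.

Put $g_t=f_t-f_{t^-}$. These functionals are biorthogonal to $(x_t)$, they
satisfy (b) by the choice of $f_u$, and
$\sum_{s\le t}g_s=f_t-f_\emptyset$.
\end{proof}

\begin{lemma}\label{differences}
Let $\alpha>0$, and suppose that a family $(x_t)_{t\in T_\alpha}$ in $X$ has
a companion and a $2m$-upper estimate. Then some family
$(y_t)_{t\in T_\alpha}$ in $X$ has a lower estimate and an $m$-upper
estimate.
\end{lemma}

\begin{proof}
Let $(g_t)$ be a companion with constant $B$, and let $C$ be the constant of
the upper estimate. List $T_\alpha$ as $t_1,t_2,\dots$ so that parents come
before their children, for instance in nondecreasing order of the sum of the
entries. Fix $\epsilon_i>0$ with $\sum_i2i\epsilon_i\le1/4$.

Put $v_\emptyset=\emptyset$. We choose nodes $v_t,w_t\in T_\alpha$ for
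$t\in T_\alpha$, all different from one another, so that with
$$y_t=x_{v_t}-x_{w_t},\qquad h_t=g_{v_t}$$
the following hold:
\begin{enumerate}
\item[(i)] $v_t$ and $w_t$ are children of $v_{t^-}$, and $r(v_t)\ge r(t)$;
\item[(ii)] $|h_{t_i}(y_{t_j})|\le\epsilon_i$ and
$|h_{t_j}(y_{t_i})|\le\epsilon_i$ whenever $j<i$.
\end{enumerate}
Suppose the choices have been made for all $t_j$ with $j<i$. Let $t=t_i$ and
$u=v_{t^-}$. Then $r(u)\ge r(t^-)>r(t)$. By (b) and \eqref{rank}, there are
infinitely many children $v$ of $u$, not used so far, such that
$r(v)\ge r(t)$ and $|g_v(y_{t_j})|\le\epsilon_i$ for all $j<i$. As $v$ runs
through these children, the points $(h_{t_j}(x_v))_{j<i}$ stay in a bounded
subset of a finite dimensional space. Hence two different ones among them,
$v$ and $w$, satisfy $|h_{t_j}(x_v-x_w)|\le\epsilon_i$ for all $j<i$. Take
$v_t=v$ and $w_t=w$. This completes the construction.

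{\em The lower estimate.} By (a) we have $h_t(y_t)=1$. By (ii), the sum of
$|h_s(y_u)|$ over all pairs $s\ne u$ is at most $1/4$. Let $y=\sum a_uy_u$
and $t\in T_\alpha$. Using \eqref{coeff},
$$\Big|\sum_{s\le t}h_s(y)-S_t(a)\Big|\le\frac14\max_u|a_u|\le\frac12\ns a.$$
By (i), the nodes $v_s$ with $\emptyset\ne s\le t$ are exactly the nonempty
initial segments of $v_t$. So $\|\sum_{s\le t}h_s\|\le B$ by (c), and
therefore $|S_t(a)|\le B\|y\|+\frac12\ns a$. Taking the supremum over $t$
gives $\|y\|\ge\ns a/(2B)$.

{\em The upper estimate.} Let $a$ be supported in a subtree $F$ of width at
most $m$. By (i), $F'=\{v_t,w_t:t\in F\}$ is a subtree of width at most $2m$.
Define $b$, supported in $F'$, by $b_{v_t}=a_t$ and $b_{w_t}=-a_t$. For
$t\in F$,
$$S_{v_t}(b)=S_t(a),\qquad S_{w_t}(b)=S_{t^-}(a)-a_t.$$
Thus $\ns b\le3\ns a$, and
$\|\sum a_ty_t\|=\|\sum b_ux_u\|\le3C\ns a$.
\end{proof}

\section{An ordinal index for the dyadic tree}

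Let $D$ be the tree of all nonempty finite sequences of $1$'s and $2$'s, and
let $D_n$ consist of those of length at most $n$. We first recall why $D$
carries $C[0,1]$.

\begin{lemma}\label{cantor}
The completion of $(c_{00}(D),\ns\cdot)$ contains $C[0,1]$ isometrically.
\end{lemma}

\begin{proof}
Give $\Delta=\{1,2\}^{\mathbb N}$ the uniform product measure, and let
$f\in C(\Delta)$ depend on finitely many coordinates. For $\sigma\in D$ let
$A_\sigma$ be the mean of $f$ over the sequences beginning with $\sigma$, and
put $A_\emptyset=0$. Then $a_\sigma=A_\sigma-A_{\sigma^-}$ defines an element
$a$ of $c_{00}(D)$ with $S_\sigma(a)=A_\sigma$, so $\ns a=\|f\|_\infty$. By
density, the linear isometry $f\mapsto a$ extends to $C(\Delta)$. Finally,
composition with a continuous surjection $\Delta\to[0,1]$ embeds $C[0,1]$
isometrically into $C(\Delta)$.
\end{proof}

The following proposition is a form of Bourgain's index argument \cite{B2}.
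We include the proof, which is the only place where separability is used.

\begin{proposition}\label{index}
Let $X$ be a separable Banach space and let $K\ge1$. If for every
$\alpha<\omega_1$ there is a $(2,K)$-family in $X$ indexed by $T_\alpha$,
then $C[0,1]$ is isomorphic to a subspace of $X$.
\end{proposition}

\begin{proof}
Fix a countable dense set $Q\subset X$. Let $\mathcal Z$ be the countable set
of all families $z=(z_\sigma)_{\sigma\in D_n}$ in $Q$, $n\ge0$, such that
\begin{equation}\label{approx}
\frac12\ns a\le\Big\|\sum_\sigma a_\sigma z_\sigma\Big\|
\le\Big(K+\frac12\Big)\ns a\qquad(a\in c_{00}(D_n)).
\end{equation}
It contains the empty family $z^0$. It suffices to find an infinite sequence
in $\mathcal Z$ in which each term properly extends the preceding one.
Indeed, the union of such a sequence satisfies \eqref{approx} on all of
$c_{00}(D)$, and Lemma~\ref{cantor} applies.

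Suppose there is no such sequence. Then the recursion
$$\rho(z)=\sup\{\rho(z')+1:z'\in\mathcal Z\text{ properly extends }z\},$$
with $\sup\emptyset=0$, assigns an ordinal to each $z\in\mathcal Z$. These
ordinals are countable because $\mathcal Z$ is. Let $\alpha=\rho(z^0)+1$, let
$(x_t)_{t\in T_\alpha}$ be a $(2,K)$-family, and fix $\delta_\sigma>0$ with
$\sum_{\sigma\in D}\delta_\sigma\le1/4$.

Put $u_\emptyset=\emptyset$. Level by level we choose $u_\sigma\in T_\alpha$
and $z_\sigma\in Q$ for $\sigma\in D$, so that $u_{\sigma\cat1}$ and
$u_{\sigma\cat2}$ are always different children of $u_\sigma$,
$\|z_\sigma-x_{u_\sigma}\|\le\delta_\sigma$, and
\begin{equation}\label{invariant}
z^n:=(z_\sigma)_{\sigma\in D_n}\in\mathcal Z,\qquad
r(u_\sigma)>\rho(z^n)\ \text{ for all $\sigma$ of length }n.
\end{equation}
For $n=0$, \eqref{invariant} holds by the choice of $\alpha$. Assume it holds
for $n$. For each $\sigma$ of length $n$, use \eqref{rank} to choose
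different children $u_{\sigma\cat1},u_{\sigma\cat2}$ of $u_\sigma$ of rank at
least $\rho(z^n)$, and choose $z_{\sigma\cat1},z_{\sigma\cat2}$ by density.
The map $\sigma\mapsto u_\sigma$ is an order isomorphism of $D_{n+1}$ onto a
subtree of $T_\alpha$ of width at most $2$. Hence
$$\ns a\le\Big\|\sum_\sigma a_\sigma x_{u_\sigma}\Big\|\le K\ns a
\qquad(a\in c_{00}(D_{n+1})).$$
By \eqref{coeff}, replacing each $x_{u_\sigma}$ by $z_\sigma$ changes the
middle term by at most $\frac12\ns a$. So $z^{n+1}\in\mathcal Z$. Since
$\rho(z^{n+1})<\rho(z^n)$, \eqref{invariant} holds for $n+1$. The sequence
$(z^n)$ obtained in this way contradicts our assumption.
\end{proof}

\section{Tree families in elastic spaces}

Elasticity enters only through the next lemma. The norm in its proof is that
of the Sublemma in \cite{JO}, with $\ns\cdot$ in place of the supremum norm.

\begin{lemma}\label{reset}
Let $X$ be $K$-elastic. If a family $(y_t)_{t\in T}$ in $X$ has a lower
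estimate and an $m$-upper estimate, with any constants, then $X$ contains an
$(m,K)$-family indexed by $T$.
\end{lemma}

\begin{proof}
Let $c$ and $C$ be the constants. For $a\in c_{00}(T)$ put $Ua=\sum a_ty_t$
and
$$|a|=\max\big\{\ns a,\ C^{-1}\|Ua\|\big\}.$$
Then $\min\{c,C\}\,|a|\le\|Ua\|\le C|a|$, so the completion $Y$ of
$(c_{00}(T),|\cdot|)$ is isomorphic to a subspace of $X$. Let $V:Y\to X$ be a
$K$-embedding. We have $|a|\ge\ns a$ for all $a$, with equality when $a$ has
width at most $m$. Hence the images under $V$ of the unit vectors of
$c_{00}(T)$ form an $(m,K)$-family.
\end{proof}

\begin{proposition}\label{families}
Let $X$ be an infinite dimensional $K$-elastic Banach space. For every
$\alpha<\omega_1$ and every $m\ge1$ there is an $(m,K)$-family in $X$ indexed
by $T_\alpha$.
\end{proposition}

\begin{proof}
The coefficient functionals of a normalized basic sequence are uniformly
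bounded. Multiplying such a sequence in $X$ by a constant $M$, we obtain
vectors $e_k$ with $\|e_k\|=M$ and $\|\sum a_ke_k\|\ge\max_k|a_k|$. Regarded
as a family indexed by $T_1$, the sequence $(e_k)$ has a companion $(e_k^*)$
with constant $2$, by Lemma~\ref{companion}.

We argue by induction on $\alpha$, for all $m$ at once. There is nothing to
prove for $\alpha=0$. Let $\alpha>0$ and fix $m$. For each $k$, the inductive
hypothesis gives a $(2m,K)$-family $(x^k_t)_{t\in T_{\alpha[k]}}$, and
Lemma~\ref{companion} gives it a companion $(g^k_t)$ with constant $2$. Join
these into families indexed by $T_\alpha$ by setting
$$x_{(k)}=e_k,\quad g_{(k)}=e_k^*,\qquad
x_{k\cat t}=x^k_t,\quad g_{k\cat t}=g^k_t\quad(t\in T_{\alpha[k]}).$$

Then $(g_t)$ is a companion of $(x_t)$ with constant $4$. Indeed, each
instance of (a) or (b) involves only the children of a single sequence, and
these all come from the same one of the families being joined. Each sum in
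(c) is either $e_k^*$ or of the form $e_k^*+\sum_{s\le t}g^k_s$.

Next, let $a\in c_{00}(T_\alpha)$ have width at most $2m$, and define
$a^k\in c_{00}(T_{\alpha[k]})$ by $a^k_t=a_{k\cat t}$. Each $a^k$ has width
at most $2m$. Also $|a_{(k)}|\le\ns a$, and $\ns{a^k}\le2\ns a$ because
$S_t(a^k)=S_{k\cat t}(a)-a_{(k)}$. In the decomposition
$$\sum_{t\in T_\alpha}a_tx_t
=\sum_k\Big(a_{(k)}e_k+\sum_{t\in T_{\alpha[k]}}a^k_tx^k_t\Big)$$
at most $2m$ values of $k$ contribute, and each contribution has norm at most
$(M+2K)\ns a$. So $(x_t)$ has a $2m$-upper estimate.

By Lemma~\ref{differences}, some family in $X$ indexed by $T_\alpha$ has a
lower estimate and an $m$-upper estimate. By Lemma~\ref{reset}, $X$ contains
an $(m,K)$-family indexed by $T_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be separable, infinite dimensional and $K$-elastic.
Proposition~\ref{families} with $m=2$ shows that $X$ satisfies the hypothesis
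of Proposition~\ref{index}. Hence $C[0,1]$ is isomorphic to a subspace of
$X$.
\end{proof}

\end{document}
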